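\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\os}{\partial^{+}_{\mathrm{odd}}}

\title{On the codegree Tur\'an density of\\ the complete $r$-graph on $r+1$ vertices}
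\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a conjecture of Czygrinow and Nagle for $r=3$, Lo and Markstr\"om conjectured that the complete $r$-graph on $r+1$ vertices has codegree Tur\'an density $1/2$.
We disprove this for every $r\ge 4$.
We also show that the density is $1-O(r^{-1}\log\log r)$, where the error term is best possible up to the factor $\log\log r$.
For the complete $r$-graph on $r+s$ vertices with $s$ fixed, we determine the distance of the density from $1$ up to a logarithmic factor.
\end{abstract}

\section{Introduction} \label{sec:intro}
Every triangle-free graph on $n$ vertices has a vertex of degree at most $n/2$, and balanced complete bipartite graphs show that this is sharp. We study the corresponding statement for $r$-uniform hypergraphs, or \emph{$r$-graphs}.

The \emph{codegree} of an $(r-1)$-set in an $r$-graph is the number of edges containing it. For an $r$-graph $F$, let $\operatorname{coex}(n,F)$ be the largest minimum codegree of an $F$-free $r$-graph on $n$ vertices. Mubayi and Zhao~\cite{MZ} showed that the \emph{codegree Tur\'an density}
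\[
    \gamma(F)=\lim_{n\to\infty}\frac{\operatorname{coex}(n,F)}{n}
\]
exists. Write $K_t^r$ for the complete $r$-graph on $t$ vertices, so that $\gamma(K_3^2)=1/2$. In 2001, Czygrinow and Nagle~\cite{CN} used a random tournament to show that $\gamma(K_4^3)\ge 1/2$, and conjectured that equality holds. Lo and Markstr\"om extended both the bound and the conjecture to all uniformities.

\begin{conjecture}[Lo and Markstr\"om~\cite{LM}; see also~\cite{Sid}] \label{conj:half}
For every $r\ge 3$, we have $\gamma(K_{r+1}^r)=1/2$.
\end{conjecture}

For $r=3$, Falgas-Ravry~\cite{FR} found further constructions attaining $1/2$, and flag algebras give $\gamma(K_4^3)\le 0.529$, see~\cite{BCL}. For larger cliques, Lo and Markstr\"om~\cite{LM} proved that $\gamma(K_t^r)\ge 1-1/(t-r+1)$. Sidorenko~\cite{Sid} obtained improvements for $t\ge r+2$ from zero-sum problems, and Lo and Zhao~\cite{LZ} showed that $1-\gamma(K_t^r)$ has order $t^{1-r}\log t$ when $r\ge3$ is fixed and $t\to\infty$. To our knowledge, $1/2$ has remained the best lower bound on $\gamma(K_{r+1}^r)$ for every $r$.

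We show that Conjecture~\ref{conj:half} fails in every uniformity beyond the one considered by Czygrinow and Nagle. The constant below has not been optimized.

\begin{theorem} \label{thm:all-r}
    For every $r\ge 4$,
    \[
        \gamma(K_{r+1}^r)\ge \frac{23}{45}>\frac12.
    \]
\end{theorem}

For large $r$, the conjectured value is far from the truth.

\begin{theorem} \label{thm:large-r}
    There is an absolute constant $C$ such that, whenever $r$ is large enough,
    \[
        1-\frac{C\log\log r}{r}\le \gamma(K_{r+1}^r)\le 1-\frac1r .
    \]
\end{theorem}

It is useful to compare Theorem~\ref{thm:large-r} with what is known for the ordinary Tur\'an density $\pi$. Averaging gives $\gamma(F)\le\pi(F)$, so our upper bound is just the classical inequality $\pi(K_{r+1}^r)\le 1-1/r$, see de Caen~\cite{dC}. In the other direction, Kim and Roush~\cite{KR} and Frankl and R\"odl~\cite{FRo} proved that $\pi(K_{r+1}^r)=1-O(r^{-1}\log r)$. Pikhurko~\cite{Pik} removed the logarithm, and proved more generally that $1-\pi(K_{r+s}^r)$ has order $r^{-s}$ for fixed $s$; see~\cite{PYZ} for later developments. These constructions control the average codegree only. They discard all edges through certain atypical $(r-1)$-sets, which costs little density but is not allowed in our problem.

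We also obtain a codegree version of Pikhurko's general result, with the loss of a logarithmic factor.

\begin{theorem} \label{thm:general}
    For each fixed integer $s\ge1$, there is a constant $C_s$ such that, whenever $r$ is large enough,
    \[
        1-\frac{C_s\log r}{r^s}\le \gamma(K_{r+s}^r)\le 1-\binom{r+s}{s}^{-1}.
    \]
\end{theorem}

Our constructions were prompted by the work of Jain, Luo, and Mubayi~\cite{JLM} on a problem of Frankl and F\"uredi~\cite{FF}. They take a sparse family of $(r-1)$-sets, called cores, and pass to its \emph{upper shadow}, the family of $r$-sets containing a core. Since a core has exactly two extensions inside an $(r+1)$-set containing it, every $(r+1)$-set then spans an even number of edges, and this property survives blow-ups. For Theorem~\ref{thm:all-r}, we use two hypergraphs with such even local counts to redistribute the codegrees in a construction of Giraud~\cite{Gir}. For Theorems~\ref{thm:large-r} and~\ref{thm:general}, we again start from sparse cores, but keep only a small proportion of the extensions of each core.

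Section~\ref{sec:all-r} contains the proof of Theorem~\ref{thm:all-r}, and Section~\ref{sec:large-r} contains the proofs of Theorems~\ref{thm:large-r} and~\ref{thm:general}. We discuss what remains open in Section~\ref{sec:conclusion}.

\section[Proof of Theorem 2]{Proof of Theorem~\ref{thm:all-r}} \label{sec:all-r}
We work with complements. An $r$-graph is a \emph{Tur\'an $(t,r)$-system} if every $t$-set of vertices contains an edge, that is, if its complement is $K_t^r$-free. Our task is to find Tur\'an systems of small \emph{maximum} codegree. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

All our constructions have the following form. Each nonempty set $S\subseteq[n]$ has finitely many random variables \emph{attached} to it. These take finitely many values, and they are all independent. A random $r$-graph $\mT$ on $[n]$ is \emph{local} if, for each $r$-set $A$, the event $A\in\mT$ is determined by the variables attached to subsets of $A$. For an $(r-1)$-set $R$, we write $\PP_R$ for probability conditional on an arbitrary outcome of the variables attached to subsets of $R$. We say that $\mT$ is \emph{$p$-sparse} if it is local and
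\[
    \PP_R(R+x\in\mT)\le p
\]
for every $R$, every such outcome, and every $x\notin R$.

\begin{lemma} \label{lem:local}
    Suppose that for every large $n$ there is a $p$-sparse random $r$-graph on $[n]$ which is always a Tur\'an $(t,r)$-system. Then $\gamma(K_t^r)\ge 1-p$.
\end{lemma}
\begin{proof}
    Fix an $(r-1)$-set $R$. Under $\PP_R$, the event $R+x\in\mT$ depends only on variables attached to subsets of $R+x$ that contain $x$. These events are therefore independent as $x$ varies. By Hoeffding's inequality, the codegree of $R$ exceeds $pn+n^{2/3}$ with probability at most $\exp(-2n^{1/3})$. A union bound over $R$ gives an outcome with maximum codegree at most $pn+n^{2/3}$. Its complement is $K_t^r$-free and has minimum codegree at least $(1-p-o(1))n$.
\end{proof}

The essential case is $r=4$. Giraud's Tur\'an $(5,4)$-system~\cite{Gir} has two equal sides. It consists of all $4$-sets within a side, together with about half of the $4$-sets that split evenly. A triple within one side has codegree about $n/2$, whereas every other triple has codegree about $n/4$. We will use this slack to remove an upper shadow from each side.

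For a $3$-graph $\mL$, let its \emph{odd upper shadow} $\os(\mL)$ be the family of $4$-sets containing an odd number of edges of $\mL$. This is the usual coboundary modulo $2$. It equals the upper shadow when no $4$-set contains two edges of $\mL$, as is the case in~\cite{JLM}, and it has even local counts without that assumption.

\begin{lemma} \label{lem:even}
    Let $\mL$ be a $3$-graph, and let $\mP$ be a complete $3$-partite $3$-graph whose parts (possibly empty) partition the same vertex set.
    \begin{enumerate}[(i)]
        \item Every $5$-set contains a $4$-set that is not in $\os(\mL)$.
        \item Every member of $\os(\mL)$ contains an edge of the symmetric difference $\mL\triangle\mP$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Each edge of $\mL$ in a $5$-set lies in exactly two of its five $4$-subsets. Hence the number of these $4$-subsets belonging to $\os(\mL)$ is even, which gives~(i). A $4$-set spans two edges of $\mP$ if it meets all three parts, and none otherwise. Thus a member of $\os(\mL)$ spans an odd number of edges of $\mL\triangle\mP$, which gives~(ii).
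\end{proof}

We now choose the cores. For each ordered pair of distinct vertices, let $\lambda(a,b)$ be a uniformly random element of $[30]$, attached to $\{a,b\}$. Call $a$ a \emph{center} of the triple $\{a,b,c\}$ if $\lambda(a,b)=\lambda(a,c)$, and let $\mL$ consist of the triples with at least one center. The reason for this choice is that the new edges of $\mL$ around an existing edge often come in pairs, and pairs do not affect parity.

\begin{lemma} \label{lem:parity}
    Let $R$ be a triple, let $x\notin R$, and let $N$ be the number of edges of $\mL$ in $R+x$ that contain $x$. Then
    \[
        \PP_R(N\text{ is odd})\ge\frac{11}{45}\quad\text{if }R\notin\mL,
        \qquad
        \PP_R(N\text{ is odd})\le\frac{1}{5}\quad\text{if }R\in\mL.
    \]
\end{lemma}
\begin{proof}
    Write $R=\{a,b,c\}$, and put $u=29/30$ and $w=28/30$. For $v\in R$, set $\alpha_v=u$ if $v$ is a center of $R$, and $\alpha_v=w$ otherwise. Let $I_{ab}$ be the indicator of the event $\{a,b,x\}\notin\mL$, and define $I_{ac}$ and $I_{bc}$ in the same way. Thus $I_{ab}=1$ exactly when
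    \[
        \lambda(a,x)\ne\lambda(a,b),\qquad \lambda(b,x)\ne\lambda(b,a),\qquad \lambda(x,a)\ne\lambda(x,b).
    \]
    The six values of $\lambda$ between $x$ and $R$ are independent and uniform under $\PP_R$. The value $\lambda(a,x)$ avoids both $\lambda(a,b)$ and $\lambda(a,c)$ with probability $\alpha_a$, and the values $\lambda(x,a),\lambda(x,b),\lambda(x,c)$ are distinct with probability $uw$. Consequently,
    \[
        \PP_R(I_{ab}=1)=u^3,\qquad
        \PP_R(I_{ab}I_{ac}=1)=\alpha_a u^4,\qquad
        \PP_R(I_{ab}I_{ac}I_{bc}=1)=\alpha_a\alpha_b\alpha_c\,uw,
    \]
    and symmetrically. Suppose that $R$ has $m$ centers. Expanding the identity
    \[
        (-1)^N=(2I_{ab}-1)(2I_{ac}-1)(2I_{bc}-1)
    \]
    and taking expectations, we obtain
    \[
        \PP_R(N\text{ is odd})=1-3u^3+2u^4\bigl(mu+(3-m)w\bigr)-4u^{m+1}w^{4-m}.
    \]
    For $m=0,1,2,3$, this equals $30^{-5}$ times
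    \[
        5972812,\qquad 4840942,\qquad 3618128,\qquad 2301122,
    \]
    respectively. Since $\frac{11}{45}\cdot30^5=5940000$ and $\frac15\cdot 30^5=4860000$, the lemma follows.
\end{proof}

\begin{proposition} \label{prop:four}
    For every $n\ge5$, there is a $\frac{22}{45}$-sparse random $4$-graph on $[n]$ which is always a Tur\'an $(5,4)$-system.
\end{proposition}
\begin{proof}
    Let $\mL$ be as above. Independently and uniformly, assign each vertex to one of two \emph{sides}, choose a bit $\beta(ab)$ for each unordered pair, and choose $\varphi(y,a)\in[3]$ for each ordered pair of distinct vertices. Each variable is attached to the set of vertices that it involves. Let $\mP_y$ be the complete $3$-partite $3$-graph on $[n]-y$ whose parts are the fibers of $\varphi(y,\cdot)$. The edges of $\mT$ are the following $4$-sets:
    \begin{enumerate}[(a)]
        \item those that lie within one side and do not belong to $\os(\mL)$;
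        \item the sets $Q+y$, where the triple $Q$ lies in one side, $y$ lies in the other, and $Q\in\mL\triangle\mP_y$;
        \item the sets $\{a,b,y,z\}$, where $a,b$ lie in one side, $y,z$ lie in the other, and the sum $\beta(ay)+\beta(az)+\beta(by)+\beta(bz)$ is even.
    \end{enumerate}
    This random $4$-graph is local.

    \begin{claim}
        Every $5$-set $U$ contains an edge of $\mT$.
    \end{claim}
    \begin{proof}
        If $U$ lies within one side, then Lemma~\ref{lem:even}(i) gives an edge of type~(a). Next suppose that $U=A+y$, with $A$ in one side and $y$ in the other. If $A\notin\os(\mL)$, then $A$ has type~(a). Otherwise, Lemma~\ref{lem:even}(ii), applied on $[n]-y$, gives a triple $Q\subseteq A$ in $\mL\triangle\mP_y$, and $Q+y$ has type~(b). In the remaining case, $U$ has three vertices in one side and two vertices $y,z$ in the other. Two of the three have the same value of $\beta(\cdot\,y)+\beta(\cdot\,z)$ modulo $2$, and they form an edge of type~(c) with $y$ and $z$.
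    \end{proof}

    Now fix a triple $R$ and a vertex $x\notin R$. Under $\PP_R$, the vertex $x$ joins each side with probability $1/2$, independently of all other variables.

    Suppose first that $R$ lies within one side. We have $\PP_R(R\in\mP_x)=2/9$. Hence Lemma~\ref{lem:parity} gives
    \begin{align*}
        \PP_R(R+x\in\mT)&=\frac12\PP_R(N\text{ is even})+\frac12\cdot\frac29\le\frac12\left(\frac{34}{45}+\frac29\right)=\frac{22}{45}
        &&\text{if }R\notin\mL,\\
        \PP_R(R+x\in\mT)&=\frac12\PP_R(N\text{ is odd})+\frac12\cdot\frac79\le\frac12\left(\frac15+\frac79\right)=\frac{22}{45}
        &&\text{if }R\in\mL.
    \end{align*}

    Otherwise, $R=\{a,b,y\}$ with $a,b$ in one side and $y$ in the other. If $x$ joins the side of $y$, then $R+x$ is an edge with probability $1/2$. If $x$ joins the side of $a$ and $b$, then $R+x$ is an edge only if $\{a,b,x\}$ belongs to $\mL$ or to $\mP_y$. These events have probability at most $3/30$ and $1/3$, respectively. Therefore
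    \[
        \PP_R(R+x\in\mT)\le\frac12\left(\frac12+\frac1{10}+\frac13\right)=\frac{21}{45}. \qedhere
    \]
\end{proof}

To pass to larger $r$, we use the smallest vertices of an $r$-set to select an independent copy of the construction, following Lo and Markstr\"om~\cite{LM}.

\begin{proof}[Proof of Theorem~\ref{thm:all-r}]
    For each $(r-4)$-set $K\subseteq[n]$, take an independent copy $\mT_K$ of the random $4$-graph in Proposition~\ref{prop:four} on $[n]\setminus K$. A variable of this copy that was attached to $S$ is now attached to $K\cup S$. Put an $r$-set $A$ in $\mT$ if $A\setminus K\in\mT_K$, where $K$ consists of the $r-4$ smallest vertices of $A$.

    Given an $(r+1)$-set, let $K$ consist of its $r-4$ smallest vertices. Its other five vertices contain an edge of $\mT_K$, so $\mT$ is a Tur\'an $(r+1,r)$-system.

    Next, let $K$ consist of the $r-4$ smallest vertices of an $r$-set $R+x$. If $x\notin K$, then the only variables of $\mT_K$ fixed under $\PP_R$ are those originally attached to subsets of the triple $R\setminus K$. If $x\in K$, then none of them is fixed. In both cases, Proposition~\ref{prop:four} gives $\PP_R(R+x\in\mT)\le 22/45$, after averaging in the second case. Lemma~\ref{lem:local} completes the proof.
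\end{proof}

\section{Proofs for large uniformity} \label{sec:large-r}
The upper bound in Theorem~\ref{thm:large-r} was explained in the introduction. The one in Theorem~\ref{thm:general} holds because, by double counting, a Tur\'an $(r+s,r)$-system has density at least $\binom{r+s}{s}^{-1}$. It remains to prove the lower bounds.

As in Pikhurko's construction~\cite{Pik}, we cover a set by extending a core inside it, and we add a separate family of edges for sets without a suitable core. The new difficulty is that a full upper shadow has codegree about $n$ at every $(r-1)$-set containing a core. We therefore extend cores only by vertices that play a designated role, chosen so that a new vertex is unlikely to play it.

Logarithms are natural. We use two standard tools, see~\cite{AS}. The Chernoff bound says that a binomial random variable with mean $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. The Lov\'asz local lemma says that finitely many events can be avoided simultaneously if each has probability at most $\rho$, each is mutually independent of all but at most $d$ of the others, and $e\rho(d+1)\le1$. For a multiset $S$, the notation $S\pm j$ means that one copy of $j$ is added or removed.

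The cores for Theorem~\ref{thm:large-r} are defined by two sum conditions. The first is the fixed-sum condition used in~\cite{GS,KR,FRo,JLM}. The idea of adding a second sum, computed within the classes of the first, appears in work of Pikhurko, Yang, and Zhu~\cite{YZ,PYZ} on ordinary Tur\'an densities.

\begin{lemma} \label{lem:sums}
    For every sufficiently large $b$, there are a finite set $\Omega$ and a family $\mC$ of multisets of size $b-1$ on $\Omega$ with the following properties.
    \begin{enumerate}[(i)]
        \item For each multiset $S$ of size $b-2$, the proportion of $\omega\in\Omega$ with $S+\omega\in\mC$ is at most $200(\log\log b)/b$.
        \item With probability at least $1-1/b$, a multiset of $b$ independent uniform elements of $\Omega$ contains a member of $\mC$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Put $m=\lceil\log b\rceil$, $q=\lfloor b/(6m)\rfloor$, and $h=\lfloor m/(12\log m)\rfloor$. We first find a coloring $\chi$, with colors in $\Z_h$, of the multisets on $[m]$ of size at most $b$, such that each of these multisets $T$ satisfies the following.
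    \begin{itemize}
        \item If $T$ has at least $m/2$ distinct elements, then every color occurs as $\chi(T-j)$ for some $j\in T$.
        \item If $|T|<b$, then every color occurs as $\chi(T+j)$ for at most $2m/h$ values $j\in[m]$.
    \end{itemize}
    Under a uniformly random coloring, a given $T$ fails with probability at most
    \[
        he^{-m/(2h)}+he^{-m/(3h)}\le 2m^{-3}.
    \]
    Each failure event depends on the colors of at most $2m$ multisets, and each multiset is involved in at most $2m$ such events. The local lemma with $d=4m^2$ therefore gives $\chi$.

    Let $\Omega=\Z_q\times[m]$. For a multiset $S$ on $\Omega$ and $i\in\Z_q$, let $S_i$ be the multiset of second coordinates of the elements of $S$ with first coordinate $i$. Let $\mC$ consist of the multisets $S$ of size $b-1$ such that
    \[
        \sum_{i\in\Z_q}i\,|S_i|=0\ \text{ in }\Z_q
        \qquad\text{and}\qquad
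        \sum_{i\in\Z_q}\chi(S_i)=0\ \text{ in }\Z_h.
    \]
    Fix $S$ of size $b-2$. If $S+(i,j)\in\mC$, then the first equation determines $i$, and the second then determines $\chi(S_i+j)$. Thus the proportion in~(i) is at most $2/(qh)=(144+o(1))(\log\log b)/b$.

    For~(ii), let $S$ be the random multiset. The probability that some $S_i$ has fewer than $m/2$ distinct elements is at most
    \[
        q\,2^m\left(1-\frac1{2q}\right)^b\le q\,2^me^{-3m}\le qe^{-2m}\le\frac1b.
    \]
    Suppose that this does not happen. Set $i=\sum_k k|S_k|\in\Z_q$, and choose $j\in S_i$ such that $\chi(S_i-j)=-\sum_{k\ne i}\chi(S_k)$. Then $S-(i,j)\in\mC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large-r}]
    Put $b=\lfloor(r+1)/3\rfloor$ and $a=r+1-2b\ge b$. Take $\Omega$ and $\mC$ from Lemma~\ref{lem:sums}, and let $p=200(\log\log b)/b$.

    For each $a$-set $X\subseteq[n]$, choose a uniformly random vertex $v(X)\in X$, attached to $X$, and write $X^-=X-v(X)$. For each $(a+b-1)$-set $K$ and each $u\notin K$, choose a uniformly random label $\ell_K(u)\in\Omega$, attached to $K+u$. If $Y$ is disjoint from $K$, then $\ell_K(Y)$ denotes the multiset of its labels. A $b$-set $Y$ is \emph{$K$-bad} if $\ell_K(Y)$ contains no member of $\mC$.

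    We define three families of $r$-sets $X\cup Y\cup Z$. In each case, the vertices of $X$ precede those of $Y$, which precede those of $Z$, so the stated sizes determine the three parts.
    \begin{itemize}
        \item In $\mT_1$, the sizes are $(a,b-1,b)$, and $\ell_{X^-\cup Z}(Y)\in\mC$.
        \item In $\mT_2$, the sizes are $(a,b,b-1)$, and $\ell_{X^-\cup Y}(Z)\in\mC$.
        \item In $\mT_3$, the sizes are $(a-1,b,b)$, the set $Y$ is $(X\cup Z)$-bad, and $Z$ is $(X\cup Y)$-bad.
    \end{itemize}
    Their union $\mT$ is local.

    Let $U$ be an $(r+1)$-set, and split it into consecutive parts $X,Y,Z$ of sizes $(a,b,b)$. If $Y$ is not $(X^-\cup Z)$-bad, then deleting a suitable vertex of $Y$ from $U$ gives an edge of $\mT_1$. If $Z$ is not $(X^-\cup Y)$-bad, then we similarly obtain an edge of $\mT_2$. If both are bad, then $U-v(X)\in\mT_3$. Hence $\mT$ is a Tur\'an $(r+1,r)$-system.

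    Now fix an $(r-1)$-set $R$ and $x\notin R$. Split $R+x$ as in the definition of $\mT_1$, and put $K=X^-\cup Z$. If $x\in X$, then $\PP_R(v(X)=x)=1/a$; otherwise $v(X)\ne x$. Condition further on any value $v(X)\ne x$. Then $x\in Y$ or $x\in K$. In the first case $\ell_K(x)$ is uniform and independent of the other labels of $Y$, and in the second case all labels $\ell_K(u)$ with $u\in Y$ are independent and uniform. Lemma~\ref{lem:sums}(i) therefore gives
    \[
        \PP_R(R+x\in\mT_1)\le\frac1a+p,
    \]
    and the same bound holds for $\mT_2$.

    Finally, split $R+x$ as in the definition of $\mT_3$. At least one of $X\cup Z$ and $X\cup Y$ contains $x$, and all labels indexed by that set are independent and uniform under $\PP_R$. By Lemma~\ref{lem:sums}(ii), we have $\PP_R(R+x\in\mT_3)\le1/b$. Thus $\mT$ is $(2p+3/b)$-sparse, and the theorem follows from Lemma~\ref{lem:local}.
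\end{proof}

For Theorem~\ref{thm:general}, we blow up a system on polynomially many points, and we use part of an upper shadow to cover the sets with too many repeated points. Fix $s\ge1$, let $r$ be large in terms of $s$, and set
\[
    M=r^{s+1},\qquad D=\binom{r-s-1}{s},\qquad p=\frac{3s\log M}{D}.
\]
Then $p=O_s(r^{-s}\log r)$ and $e^{-pD}=M^{-3s}$.

\begin{lemma} \label{lem:template}
    There is a family $\mC$ of multisets of size $r$ on $[M]$ with the following properties.
    \begin{enumerate}[(i)]
        \item For each multiset $S$ of size $r-1$, at most $2pM$ values $j\in[M]$ satisfy $S+j\in\mC$.
        \item Each multiset of size $r+s$ with at least $r+1$ distinct elements contains a member of $\mC$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Include each multiset of size $r$ independently with probability $p$. A given multiset violates~(i) with probability at most $e^{-pM/3}\le e^{-pD}$. A multiset as in~(ii) has at least $\binom{r+1}{s}\ge D$ distinct submultisets of size $r$, so it violates~(ii) with probability at most $e^{-pD}$. Each of these events depends on at most $M^s$ choices, and each choice affects at most $M+M^s$ events. The local lemma applies with $\rho=M^{-3s}$ and $d=2M^{2s}$.
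\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    Fix $\mC$ as in Lemma~\ref{lem:template}. Give each vertex $u\in[n]$ a uniformly random label $\ell(u)\in[M]$, attached to $\{u\}$. Put each $(r-s)$-set in a family $\mB$ of cores with probability $p$, this choice being attached to the set itself.

    A vertex of a set $S$ is a \emph{duplicate in $S$} if a smaller vertex of $S$ has the same label. If $S$ has at least $s$ duplicates, let $W(S)$ consist of the $s$ smallest ones. Let $\mT$ be the union of the following families of $r$-sets $A$.
    \begin{itemize}
        \item $A\in\mT_1$ if its multiset of labels belongs to $\mC$.
        \item $A\in\mT_2$ if it has at least $s$ duplicates and $A\setminus W(A)\in\mB$.
        \item $A\in\mT_3$ if it has an $s$-subset $Z$ such that no $B\in\mB$ satisfies $Z\subseteq B\subseteq A$.
    \end{itemize}
    Again $\mT$ is local.

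    Let $U$ be an $(r+s)$-set. If it has fewer than $s$ duplicates, then it has at least $r+1$ distinct labels, and so it contains an edge of $\mT_1$. Otherwise, put $W=W(U)$. For each label occurring on $W$, take the smallest vertex of $U$ with that label. These vertices are not duplicates, so we may extend them to an $s$-set $Z\subseteq U\setminus W$. Either $U\setminus W\in\mT_3$, or there is a core $B$ with $Z\subseteq B\subseteq U\setminus W$. In the latter case, every vertex of $W$ is a duplicate in $B\cup W$, and every duplicate in $B\cup W$ is a duplicate in $U$. Hence $W(B\cup W)=W$ and $B\cup W\in\mT_2$. This shows that $\mT$ is a Tur\'an $(r+s,r)$-system.

    Now fix an $(r-1)$-set $R$ and $x\notin R$, and write $A=R+x$. Lemma~\ref{lem:template}(i) gives $\PP_R(A\in\mT_1)\le2p$. The label of $x$ occurs on $R$ with probability at most $r/M=r^{-s}$. If it does not, then $A\setminus W(A)$, when defined, contains $x$ and so is a core with conditional probability $p$. Thus $\PP_R(A\in\mT_2)\le r^{-s}+p$. For each $s$-set $Z\subseteq A$, at least $D$ subsets of $A$ of size $r-s$ contain $Z\cup\{x\}$. Therefore
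    \[
        \PP_R(A\in\mT_3)\le r^se^{-pD}\le r^{-s}.
    \]
    We conclude that $\mT$ is $(3p+2r^{-s})$-sparse, and we apply Lemma~\ref{lem:local}.
\end{proof}

\section{Concluding remarks} \label{sec:Con}\label{sec:conclusion}
The only case of Conjecture~\ref{conj:half} that we do not decide is $r=3$, the original conjecture of Czygrinow and Nagle. Our argument for $r=4$ starts from a Tur\'an system with maximum codegree $(1/2+o(1))n$ and density well below $1/2$. We do not know whether there is a Tur\'an $(4,3)$-system with these two properties.

Theorems~\ref{thm:large-r} and~\ref{thm:general} show that $1-\gamma(K_{r+s}^r)=r^{-s+o(1)}$ for every fixed $s$, but they do not give the exact order. In particular, it would be interesting to know whether $r\bigl(1-\gamma(K_{r+1}^r)\bigr)$ is bounded, as its counterpart for the ordinary Tur\'an density is.

\section*{Declaration on the use of generative AI}
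The proofs and the text of this paper were produced by an AI system.

\end{document}
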